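# Exact Assouad and lower dimensions of self-affine sponges and their measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Kolossváry bounded the Assouad and lower dimensions of self-affine measures on diagonal sponges in $\mathbb R^d$, and asked for the exact value when $d\ge4$. We determine both dimensions for every $d$. They are extrema over a set of coordinate orderings defined by linear programming, and each of the four earlier inequalities can be strict when $d=4$. We also allow the pieces of the sponge to touch. The lower dimension formula then still holds, and the Assouad dimension is either infinite or given by the same formula. Finally, we compute both dimensions of the sponge itself, which covers all Barański sponges, and show that under strong separation its Assouad dimension is the infimum of those of ergodic invariant measures. This answers a second question of Fraser and Kolossváry.

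## 1. Introduction

### 1.1 Setting

Balls are closed. For a compactly supported probability measure $\nu$, the *Assouad dimension* $\dim_A\nu$ is the infimum of those $s$ for which there is $C$ with
$$\frac{\nu(B(x,R))}{\nu(B(x,r))}\le C\Big(\frac Rr\Big)^s\qquad(x\in\operatorname{supp}\nu,\ 0<r<R<\operatorname{diam}\operatorname{supp}\nu).$$
The *lower dimension* $\dim_L\nu$ is the supremum of those $s$ for which the reverse inequality holds with some $C>0$. For a compact set $F$, one defines $\dim_AF$ and $\dim_LF$ by replacing the left side with $N_r(F\cap B(x,R))$, where $N_r$ is the least number of $r$-balls in a cover. It is standard that $\dim_A\nu\ge\dim_A\operatorname{supp}\nu$, and that $\dim_A\nu<\infty$ exactly when $\nu$ is doubling [F2, Chapter 4].

Let $V_1\oplus\dots\oplus V_d$ be an orthogonal sum of Euclidean spaces. Let $f_i=(f_{i,1},\dots,f_{i,d})$, $i\in\mathcal I$, be finitely many distinct maps, where $f_{i,n}$ is a similarity of $V_n$ with ratio $\lambda_{i,n}\in(0,1)$. The *diagonal case* is $V_n=\mathbb R$ for all $n$. The attractor $F$ is called a *sponge*, and we assume it is not a point.

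Write $\Sigma=\mathcal I^{\mathbb N}$, and let $\pi:\Sigma\to F$ be the coding map. A positive probability vector $p$ gives the Bernoulli measure $\mu_p=p^{\mathbb N}$ and the self-affine measure $\nu_p=\pi_*\mu_p$.

Put $a_n(i)=-\log\lambda_{i,n}$, and let $a_-$ and $a_+$ be the least and greatest of all these numbers. Extend $a_n$ additively to words and linearly to $\mathbb R^{\mathcal I}$. If $a_m=a_n$, we merge $V_m$ and $V_n$, as in [H]. So we assume, without loss of generality, that **$a_1,\dots,a_d$ are distinct**.

For $D\subseteq\{1,\dots,d\}$, let $F_D$ be the projection of $F$ to $\bigoplus_{n\in D}V_n$, and let $f_{i,D}=(f_{i,n})_{n\in D}$. Write $i\sim_Dj$ if $f_{i,D}=f_{j,D}$, and call the equivalence classes *$D$-classes*. Put $p_D(i)=\sum_{j\sim_Di}p(j)$, so that $p_\emptyset=1$.

An *ordering* is a permutation $\sigma=(\sigma_1,\dots,\sigma_d)$ of $\{1,\dots,d\}$. Write $\sigma[n]=\{\sigma_1,\dots,\sigma_n\}$ and $\sigma[0]=\emptyset$. Define
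$$c_n^\sigma(i)=\log\frac{p_{\sigma[n-1]}(i)}{p_{\sigma[n]}(i)},\qquad
\overline S(p,\sigma)=\sum_{n=1}^d\max_i\frac{c_n^\sigma(i)}{a_{\sigma_n}(i)},\qquad
\underline S(p,\sigma)=\sum_{n=1}^d\min_i\frac{c_n^\sigma(i)}{a_{\sigma_n}(i)}.$$
For $\omega\in\Sigma$ and $t\ge0$, the stopping times are
$$L_n(\omega,t)=\min\{k\ge0:a_n(\omega|k)\ge t\},$$
where $\omega|k$ is the prefix of length $k$.

### 1.2 Previous results

Fraser and Kolossváry [FK] consider positive diagonal maps sending $[0,1]^d$ into itself, and two sets of orderings.

* $\mathcal A$ consists of the $\sigma$ with $L_{\sigma_1}(\omega,t)\ge\dots\ge L_{\sigma_d}(\omega,t)$ for some $\omega$ and $t>0$. Here coordinates with the same stopping time $L$ must be listed in increasing order of $a_n(\omega|L)$, and then of $n$.
* $\mathcal B$ consists of the $\sigma$ with $a_{\sigma_1}(w)<\dots<a_{\sigma_d}(w)$ for some finite word $w$.

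Their *separation of principal projections condition* (SPPC) requires $f_{i,D}((0,1)^D)\cap f_{j,D}((0,1)^D)=\emptyset$ whenever $D=\sigma[n]$, $\sigma\in\mathcal A$ and $i\not\sim_Dj$. It holds for Barański and Lalley–Gatzouras sponges. The *very strong SPPC* requires the same for closed cubes. Under the very strong SPPC, [FK, Theorem 2.5] states that
$$\begin{aligned}
\max_{\sigma\in\mathcal B}\overline S(p,\sigma)&\le\dim_A\nu_p\le\max_{\sigma\in\mathcal A}\overline S(p,\sigma),\\
\min_{\sigma\in\mathcal A}\underline S(p,\sigma)&\le\dim_L\nu_p\le\min_{\sigma\in\mathcal B}\underline S(p,\sigma).
\end{aligned}\tag{1}$$
They deduce exact formulae for $d\le3$ and for Lalley–Gatzouras sponges. Their Question 2.6 asks whether the bounds on $\dim_A\nu_p$ always agree, and what the value is if they do not. They also find carpets with $\inf_p\dim_A\nu_p>\dim_AF$. Their Question 2.9 asks whether invariant measures close this gap in the plane.

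To my knowledge, (1) is the best previous general result. Formulae for measures in the very strongly separated Bedford–McMullen setting appear in [FH2, HT]. Anttila [A] treats doubling self-similar measures with the open set condition. Kolossváry [K] computes the $L^q$ spectrum and the box and Frostman dimensions of $\nu_p$ under the SPPC.

For the set $F$, formulae were known for Lalley–Gatzouras and Barański carpets [M, F1]. In higher dimensions they were known when all maps order the coordinates in the same way [FH1, DFSU, H].

### 1.3 New results

**Definition.** An ordering $\sigma$ is *stable* if there are non-zero vectors $x_1,\dots,x_d\in[0,\infty)^{\mathcal I}$ such that
$$a_{\sigma_n}(x_n+x_{n+1}+\dots+x_d)=1\qquad(1\le n\le d).\tag{2}$$
Let $\mathcal C$ be the set of stable orderings. A set $D$ is *relevant* if $D=\sigma[n]$ for some $\sigma\in\mathcal C$ and $n\ge1$.

Deciding whether $\sigma\in\mathcal C$ is a linear feasibility problem involving only the contraction ratios. Equations of the form (2), with zero vectors allowed, describe the block lengths in the variational formula of [K]. We show in Corollary 2.3 that $\mathcal B\subseteq\mathcal C\subseteq\mathcal A$.

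We use either of two separation conditions.

* **(SS)** For every relevant $D$ and all $i\not\sim_Dj$, the sets $f_{i,D}(F_D)$ and $f_{j,D}(F_D)$ are disjoint.
* **(OS)** There are bounded open sets $U_n\subset V_n$, with $U_n\cap F_{\{n\}}\neq\emptyset$ and $f_{i,n}(U_n)\subseteq U_n$ for all $i$, with the following property. For every relevant $D$ and all $i\not\sim_Dj$, the sets $f_{i,D}(U_D)$ and $f_{j,D}(U_D)$ are disjoint, where $U_D=\prod_{n\in D}U_n$.

The very strong SPPC implies (SS), and the SPPC implies (OS) (Lemma 4.1).

**Theorem A.** *Assume (SS) or (OS). For every positive probability vector $p$,*
$$\dim_L\nu_p=\min_{\sigma\in\mathcal C}\underline S(p,\sigma),\qquad
\dim_A\nu_p=\begin{cases}\displaystyle\max_{\sigma\in\mathcal C}\overline S(p,\sigma)&\text{if $\nu_p$ is doubling,}\\ \infty&\text{otherwise.}\end{cases}$$
*Under (SS), $\nu_p$ is always doubling.*

Non-doubling measures do occur under (OS) [FH1, §4.2]. We do not give a criterion for doubling in that case.

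**Theorem B.** *Each of the four inequalities in (1) is strict for some system of four diagonal maps of $\mathbb R^4$ satisfying the very strong SPPC, with $p$ uniform.*

Theorems A and B answer both parts of [FK, Question 2.6].

For the set $F$, define $s_n^\sigma(i)\ge0$ by
$$\sum_J\lambda_{J,\sigma_n}^{\,s_n^\sigma(i)}=1.$$
Here $J$ runs over the $\sigma[n]$-classes contained in the $\sigma[n-1]$-class of $i$, and $\lambda_{J,\sigma_n}$ is the common value of $\lambda_{j,\sigma_n}$ for $j\in J$. Put
$$\overline T(\sigma)=\sum_{n=1}^d\max_is_n^\sigma(i),\qquad\underline T(\sigma)=\sum_{n=1}^d\min_is_n^\sigma(i).$$

**Theorem C.** *Assume (SS) or (OS). Then*
$$\dim_AF=\max_{\sigma\in\mathcal C}\overline T(\sigma),\qquad\dim_LF=\min_{\sigma\in\mathcal C}\underline T(\sigma).$$

**Theorem D.** *Assume (SS), and put $\varepsilon_N=d\,|\mathcal I|\log(N+1)/(Na_-)$. For every $N\ge1$ there is a fully supported ergodic shift-invariant measure $\mu$ on $\Sigma$ with*
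$$\dim_AF\le\dim_A\pi_*\mu\le\dim_AF+\varepsilon_N.$$
*The same bounds hold for some self-affine measure of the iterated system $\{f_w:w\in\mathcal I^N\}$.*

This answers [FK, Question 2.9] affirmatively under the separation hypothesis of their theorem, and does so in every dimension. The analogue for the lower dimension is false (Proposition 8.1).

Approximate cubes, the product formula (3) and the measures $q^\sigma$ of Section 7 come from [O, FH1, FK]. Inserting runs of extremal digits after the stopping times is also an idea used in [FK]. Our proofs do not rely on (1).

## 2. Stable orderings

Fix $\omega\in\Sigma$. Let $\gamma:[0,\infty)\to[0,\infty)^{\mathcal I}$ be the path such that $\gamma(k)$ is the vector of digit counts of $\omega|k$, interpolated linearly between integers. Define the *real stopping time* $\tau_n(t)$ by
$$a_n(\gamma(\tau_n(t)))=t.$$
Then $\tau_n$ is increasing, Lipschitz and piecewise affine, and $L_n(\omega,t)=\lceil\tau_n(t)\rceil$.

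**Lemma 2.1.** *For every $\omega$ and $t\ge0$ there is $\sigma\in\mathcal C$ with $\tau_{\sigma_1}(t)\ge\dots\ge\tau_{\sigma_d}(t)$. In particular, $L_{\sigma_1}(\omega,t)\ge\dots\ge L_{\sigma_d}(\omega,t)$.*

*Proof.* It suffices to treat $t>0$, since this shows $\mathcal C\ne\emptyset$ and all $\tau_n(0)$ vanish. Let $j_n=\omega_{L_n(\omega,t)}$.

Suppose $m\ne n$ and $\tau_m(t)=\tau_n(t)$. We claim that the functionals $a_m/a_m(j_m)$ and $a_n/a_n(j_n)$ differ. If they were equal, evaluation at $\gamma(\tau_n(t))$ would give $a_m(j_m)=a_n(j_n)$, and hence $a_m=a_n$, which is excluded.

We may therefore choose $y\in(0,\infty)^{\mathcal I}$ at which the two functionals take different values, for every such pair $m,n$. For small $\varepsilon>0$, put
$$u_n=\tau_n\big(t-\varepsilon a_n(y)\big)=\tau_n(t)-\varepsilon\frac{a_n(y)}{a_n(j_n)}.$$
These numbers are positive and distinct, and they preserve all strict inequalities among the $\tau_n(t)$. Choose $\sigma$ with $u_{\sigma_1}>\dots>u_{\sigma_d}$. Then $\tau_{\sigma_1}(t)\ge\dots\ge\tau_{\sigma_d}(t)$.

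The vectors
$$x_d=\frac{\varepsilon y+\gamma(u_{\sigma_d})}t,\qquad x_n=\frac{\gamma(u_{\sigma_n})-\gamma(u_{\sigma_{n+1}})}t\quad(n<d)$$
are non-negative and non-zero. Since $x_n+\dots+x_d=(\varepsilon y+\gamma(u_{\sigma_n}))/t$, they satisfy (2). ∎

Conversely, a stable ordering leaves room to insert arbitrary words after all the stopping times.

**Lemma 2.2.** *Let $\sigma\in\mathcal C$, and let $v_1,\dots,v_d$ be finite words. For all sufficiently large $t$ there is $\omega\in\Sigma$ such that, with $\ell_n=L_{\sigma_n}(\omega,t)$:*

1. *$v_n$ occurs in $\omega$ immediately after position $\ell_n$, for every $n$;*
2. *$\ell_n+|v_n|<\ell_{n-1}$ for $n\ge2$.*

*Proof.* Take $x_1,\dots,x_d$ as in (2). Let $\xi^n\in\Sigma$ have limiting digit frequencies $x_n/\|x_n\|_1$. For $n=d,d-1,\dots,1$, let $u_n$ be the shortest prefix of $\xi^n$ such that
$$a_{\sigma_n}(u_dv_d\cdots u_{n+1}v_{n+1}u_n)\ge t.$$

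We claim that the count vector of $u_n$ is $tx_n+o(t)$ as $t\to\infty$. If this holds for all larger indices, then (2) gives
$$a_{\sigma_n}(u_dv_d\cdots u_{n+1}v_{n+1})=t-t\,a_{\sigma_n}(x_n)+o(t).$$
Since $a_{\sigma_n}(x_n)>0$, minimality gives $a_{\sigma_n}(u_n)=t\,a_{\sigma_n}(x_n)+o(t)$. The claim for $n$ now follows from the digit frequencies of $\xi^n$.

For large $t$, every $u_n$ is therefore non-empty. Take any $\omega$ beginning with $u_dv_d\cdots u_1v_1$. By minimality, $\ell_n$ is the position of the last letter of $u_n$. Both assertions follow. ∎

**Corollary 2.3.** *An ordering $\sigma$ is stable if and only if $L_{\sigma_1}(\omega,t)>\dots>L_{\sigma_d}(\omega,t)$ for some $\omega,t$. Moreover $\mathcal B\subseteq\mathcal C\subseteq\mathcal A$, and $\mathcal B=\mathcal C$ if $d\le3$.*

*Proof.* The two lemmas give the first statement, which implies $\mathcal C\subseteq\mathcal A$.

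If a word with count vector $x$ witnesses $\sigma\in\mathcal B$, define the $x_n$ by $x_n+\dots+x_d=x/a_{\sigma_n}(x)$. They are positive multiples of $x$ and satisfy (2).

Finally, let $d\in\{2,3\}$, assume (2), and put $y=x_2+\dots+x_d$. Then $a_{\sigma_1}(y)<1=a_{\sigma_2}(y)$, and $a_{\sigma_3}(y)>1$ if $d=3$. Approximating $y$ by a rational vector and clearing denominators gives a word witnessing $\sigma\in\mathcal B$. ∎

## 3. Masses of approximate cubes

The *$n$-address* of $\omega$ at level $t$ is the sequence of maps $(f_{\omega_k,n})_{1\le k\le L_n(\omega,t)}$. The *cube* $Q(\omega,t)$ consists of the sequences having the same $d$ addresses as $\omega$. Equivalently,
$$Q(\omega,t)=\{\eta:\eta_k\sim_{D_k}\omega_k\text{ for all }k\},\qquad D_k=\{n:L_n(\omega,t)\ge k\}.$$
The cubes of level $t$ partition $\Sigma$, and these partitions refine as $t$ increases.

We have $\mu_p(Q(\omega,t))=\prod_kp_{D_k}(\omega_k)$. Whenever $L_{\sigma_1}(\omega,t)\ge\dots\ge L_{\sigma_d}(\omega,t)$, telescoping gives
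$$-\log\mu_p(Q(\omega,t))=\sum_{n=1}^d\ \sum_{k=1}^{L_{\sigma_n}(\omega,t)}c_n^\sigma(\omega_k).\tag{3}$$

Write $\overline S(p)=\max_{\sigma\in\mathcal C}\overline S(p,\sigma)$ and $\underline S(p)=\min_{\sigma\in\mathcal C}\underline S(p,\sigma)$.

**Proposition 3.1.** *There is $C_0\ge1$ such that, for all $\omega$ and all $t,h\ge0$,*
$$C_0^{-1}e^{h\underline S(p)}\le\frac{\mu_p(Q(\omega,t))}{\mu_p(Q(\omega,t+h))}\le C_0e^{h\overline S(p)}.$$

*Proof.* We replace the logarithm of the mass by a continuous function, so that changes of ordering cause no accumulating error. Put $M=\max_i(-\log p(i))$ and
$$\Phi(t)=\int_0^\infty-\log p_{D(u,t)}(\omega_{\lceil u\rceil})\,du,\qquad D(u,t)=\{n:\tau_n(t)>u\}.$$
The integrand lies in $[0,M]$. For $u\in(k-1,k)$ we have $D(u,t)=D_k$, unless some $\tau_n(t)$ lies in $(k-1,k)$. There are at most $d$ such values of $k$, so
$$|\Phi(t)+\log\mu_p(Q(\omega,t))|\le dM.\tag{4}$$
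Also $|\Phi(t)-\Phi(t')|\le M\sum_n|\tau_n(t)-\tau_n(t')|$, so $\Phi$ is Lipschitz.

Remove a locally finite set from $(0,\infty)$ so that, on each remaining interval, every $L_n(\omega,\cdot)$ is constant and every $\tau_m-\tau_n$ has constant sign, possibly zero. By Lemma 2.1, a single $\sigma\in\mathcal C$ satisfies $\tau_{\sigma_1}\ge\dots\ge\tau_{\sigma_d}$ throughout such an interval. There,
$$\Phi(t)=\sum_{n=1}^d\int_0^{\tau_{\sigma_n}(t)}c_n^\sigma(\omega_{\lceil u\rceil})\,du,\qquad
\Phi'(t)=\sum_{n=1}^d\frac{c_n^\sigma(i_n)}{a_{\sigma_n}(i_n)},$$
where $i_n=\omega_{L_{\sigma_n}(\omega,t)}$. Hence $\underline S(p)\le\Phi'\le\overline S(p)$ almost everywhere. Integrating over $[t,t+h]$ and using (4) proves the proposition with $C_0=e^{2dM}$. ∎

## 4. Cubes and balls

Write $F_n=F_{\{n\}}$.

**Lemma 4.1.** *The very strong SPPC implies (SS), and the SPPC implies (OS).*

*Proof.* The first statement follows from $\mathcal C\subseteq\mathcal A$ and $F\subseteq[0,1]^d$.

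For the second, take $U_n=(0,1)$ whenever this interval meets $F_n$. Otherwise $F_n$ is $\{0\}$ or $\{1\}$, because a self-similar set is either a point or infinite. All the $f_{i,n}$ then fix that endpoint, so the intervals $f_{i,n}((0,1))$ intersect pairwise. Thus coordinate $n$ is never responsible for the disjointness in the SPPC, and we may take $U_n$ to be any bounded open interval centred at the endpoint. ∎

From now on assume (SS) or (OS). Multiply the metric by a constant so that $\sum_n(\operatorname{diam}F_n)^2\le1$. Every cube $Q$ of level $t$ then satisfies
$$\operatorname{diam}\pi Q\le e^{-t}.\tag{5}$$

**Lemma 4.2.** *There are an integer $W$ and a finite word $z$, empty under (SS), with the following properties.*

*(a) Every ball of radius $e^{-t}$ meets $\pi Q$ for at most $W$ cubes $Q$ of level $t$.*

*(b) For every $K\ge0$ there is $\delta\in(0,1)$ such that the following holds for all $\omega,t$. If for each $n$ the word $z$ occurs in $\omega$ immediately after a position $k_n\in[L_n(\omega,t),L_n(\omega,t)+K]$, then*
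$$\pi^{-1}B(\pi\omega,\delta e^{-t})\subseteq Q(\omega,t).$$

*Proof.* Suppose $\eta\notin Q(\omega,t)$. Let $k$ be least with $\eta_k\not\sim_{D_k}\omega_k$, and put $D=D_k$. By Lemma 2.1, $D$ is relevant. The sets $D_j$ decrease, so $\eta_j\sim_D\omega_j$ for $j<k$. Put
$$g=f_{\omega|(k-1),D}=f_{\eta|(k-1),D}.$$
For $n\in D$ we have $a_n(\eta|(k-1))=a_n(\omega|(k-1))<t$. Thus $L_n(\eta,t)\ge k$ for $n\in D$, and $|g(x)-g(y)|\ge e^{-t}|x-y|$.

*Under (SS).* The $D$-projections of $\pi\omega$ and $\pi\eta$ lie in $g(f_{\omega_k,D}(F_D))$ and $g(f_{\eta_k,D}(F_D))$. So images of distinct cubes of level $t$ are at distance at least $ce^{-t}$, for a fixed $c>0$. This gives (b), and (a) follows by comparing volumes.

*Under (OS).* Associate to $Q=Q(\omega,t)$ the open set
$$U(Q)=\prod_nf_{\omega|L_n(\omega,t),\,n}(U_n).$$
The $D$-projections of $U(Q(\omega,t))$ and $U(Q(\eta,t))$ lie in the disjoint sets $g(f_{\omega_k,D}(U_D))$ and $g(f_{\eta_k,D}(U_D))$. So the sets $U(Q)$ of a given level are pairwise disjoint.

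The similarities defining $U(Q)$ have ratios in $[e^{-t-a_+},e^{-t}]$. Hence $U(Q)$ has diameter $O(e^{-t})$ and contains a ball of radius comparable to $e^{-t}$. Forward invariance of $U_n$ gives $F_n\subseteq\overline{U_n}$, so $\pi Q\subseteq\overline{U(Q)}$. Comparing volumes proves (a).

Since $U_n$ meets $F_n$, there is a word $z^n$ with $f_{z^n,n}(F_n)\subset U_n$. Put $z=z^1\cdots z^d$. For every $n$, the set $f_{z,n}(F_n)$ is a compact subset of $U_n$. So for some $c\in(0,1)$ its closed $c$-neighbourhood lies in $U_n$.

Under the hypothesis of (b), the $n$th component of $\pi\omega$ lies in $f_{\omega|k_n,n}(f_{z,n}(F_n))$. Therefore, with $\delta=ce^{-(K+1)a_+}$,
$$B(\pi\omega,\delta e^{-t})\subseteq\prod_nf_{\omega|k_n,n}(U_n)\subseteq U(Q).$$
The open set $U(Q)$ misses $\overline{U(Q')}\supseteq\pi Q'$ for every other cube $Q'$ of level $t$. This proves (b). ∎

## 5. Proof of Theorem A

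Write $\mu=\mu_p$ and $\nu=\nu_p$.

### Step 1: $\dim_A\nu\ge\overline S(p)$ and $\dim_L\nu\le\underline S(p)$

Fix $\sigma\in\mathcal C$ and digits $i_1,\dots,i_d$, and put
$$S=\sum_n\frac{c_n^\sigma(i_n)}{a_{\sigma_n}(i_n)}.$$
It suffices to show that $\dim_L\nu\le S\le\dim_A\nu$.

Given $h>0$, apply Lemma 2.2 to
$$v_n=z\,i_n^{m_n}z,\qquad m_n=\lceil h/a_{\sigma_n}(i_n)\rceil,$$
where $i^m$ denotes $m$ copies of $i$. We obtain $\omega$ and a large $t$. Put $\ell_n'=L_{\sigma_n}(\omega,t+h)$ and $k_n=\ell_n+|z|+m_n$. Then
$$t+h\le a_{\sigma_n}(\omega|k_n)\le t+h+(|z|+2)a_+.$$
Hence $\ell_n\le\ell'_n\le k_n\le\ell'_n+K$, where $K=(|z|+2)a_+/a_-$ does not depend on $h$.

In particular $\ell'_n<\ell_{n-1}\le\ell'_{n-1}$, so (3) applies with the ordering $\sigma$ at both levels. It gives
$$\log\frac{\mu(Q(\omega,t))}{\mu(Q(\omega,t+h))}=\sum_n\sum_{\ell_n<k\le\ell_n'}c_n^\sigma(\omega_k)=\sum_nm_nc_n^\sigma(i_n)+O(1)=hS+O(1),$$
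uniformly in $h$.

The two copies of $z$ in each $v_n$ allow us to use Lemma 4.2(b) at both levels. With $x=\pi\omega$, that lemma and (5) give
$$\nu(B(x,\delta e^{-u}))\le\mu(Q(\omega,u))\le\nu(B(x,e^{-u}))\qquad(u=t,\ t+h).$$
Consequently, with $C$ independent of $h$,
$$\frac{\nu(B(x,e^{-t}))}{\nu(B(x,\delta e^{-t-h}))}\ge C^{-1}e^{hS},\qquad
\frac{\nu(B(x,\delta e^{-t}))}{\nu(B(x,e^{-t-h}))}\le Ce^{hS}.$$
Letting $h\to\infty$ proves both inequalities.

### Step 2: $\dim_L\nu\ge\underline S(p)$

Fix $x\in F$. Let $\mathcal N_t$ be the family of cubes of level $t$ whose images meet $B(x,e^{-t})$, and put $m(t)=\max_{Q\in\mathcal N_t}\mu(Q)$. By Lemma 4.2(a) and (5),
$$W^{-1}\nu(B(x,e^{-t}))\le m(t)\le\nu(B(x,2e^{-t})).\tag{6}$$

Every cube of $\mathcal N_{t+h}$ is contained in a cube of $\mathcal N_t$. Thus $m$ is non-increasing, and Proposition 3.1 gives $m(t)\ge C_0^{-1}e^{h\underline S(p)}m(t+h)$. By (6),
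$$\frac{\nu(B(x,2e^{-t}))}{\nu(B(x,e^{-t-h}))}\ge\frac{e^{h\underline S(p)}}{WC_0}.$$
This is the required estimate for $r\le R/2$. The range $R/2<r<R$ only affects the constant.

### Step 3: if $\nu$ is doubling, then $\dim_A\nu\le\overline S(p)$

The difficulty is that the heaviest cube near $x$ may have no descendants near $x$. We use the bound $|\mathcal N_t|\le W$ to find a gap among the masses of the nearby cubes.

By doubling and (6), $m(t)$ is comparable to $\nu(B(x,e^{-t}))$, uniformly in $x$ and $t$. So there is $\beta>0$, independent of $x$, such that
$$m(t+h)\ge e^{-\beta h}m(t)\qquad(t\ge0,\ h\ge1).\tag{7}$$
Fix $\varepsilon>0$. Choose $1=h_0<h_1<\dots<h_W$ with
$$\beta h_{j-1}+\log C_0\le\varepsilon h_j\qquad(1\le j\le W).$$

Given $t$, consider the $W$ disjoint intervals
$$\big[e^{-\beta h_j}m(t),\ e^{-\beta h_{j-1}}m(t)\big),\qquad1\le j\le W.$$
None contains $m(t)$. Since $|\mathcal N_t|\le W$, one of them, say the $j$th, contains no value $\mu(Q)$ with $Q\in\mathcal N_t$.

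Let $Q'$ be a heaviest cube of $\mathcal N_{t+h_j}$, and let $Q\in\mathcal N_t$ contain it. By (7), $\mu(Q)\ge\mu(Q')\ge e^{-\beta h_j}m(t)$. The choice of $j$ improves this to $\mu(Q)\ge e^{-\beta h_{j-1}}m(t)$. Proposition 3.1 now gives
$$m(t+h_j)\ge C_0^{-1}e^{-\overline S(p)h_j}\mu(Q)\ge e^{-(\overline S(p)+\varepsilon)h_j}m(t).$$

Given any $h\ge0$, repeat this step, starting from $t$, until the level first reaches or passes $t+h$. The overshoot is at most $h_W$. Since $m$ is non-increasing,
$$m(t+h)\ge e^{-(\overline S(p)+\varepsilon)(h+h_W)}m(t).$$
The number $h_W$ is independent of $x$, $t$ and $h$. Hence $\dim_A\nu\le\overline S(p)+\varepsilon$, and $\varepsilon$ was arbitrary.

### Step 4: doubling under (SS)

Now $z$ is empty, so Lemma 4.2(b) applies to all $\omega$ and $t$ with $K=0$. Let $x=\pi\omega$ and $2r=\delta e^{-t}$ with $t\ge0$. Then
$$\nu(B(x,2r))\le\mu(Q(\omega,t)),\qquad\nu(B(x,r))\ge\mu\big(Q(\omega,t+\log(2/\delta))\big).$$
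Proposition 3.1 bounds the ratio uniformly. The case $t=0$ also bounds $\nu(B(x,r))$ away from zero for all $r\ge\delta/2$. So $\nu$ is doubling.

Since a non-doubling measure has infinite Assouad dimension, Theorem A is proved. ∎

## 6. Proof of Theorem B

Take distinct vectors $X,Y\in\mathbb N^4$, specified below, and the four digits $(X,0),(X,1),(Y,0),(Y,1)$. The map with digit $(Z,b)$ has linear part $\operatorname{diag}(2^{-Z_1},\dots,2^{-Z_4})$. In coordinates 1 and 2, its translation is $0$ if $Z=X$ and $1/2$ if $Z=Y$. In coordinates 3 and 4, the four digits have translations $0,\frac14,\frac12,\frac34$. Let $p$ be uniform.

We use two choices:

* **Example I:** $X=(4,3,5,6)$ and $Y=(2,3,8,6)$.
* **Example II:** $X=(11,10,12,13)$ and $Y=(8,10,20,13)$.

In each coordinate, any two maps either coincide or send $[0,1]$ to disjoint subintervals. So the very strong SPPC holds.

Every map contracts coordinates 3 and 4 strictly more than coordinates 1 and 2. Thus every $\sigma\in\mathcal A$ lists 1 and 2 first. For such $\sigma$ we have $c_1^\sigma=c_3^\sigma=\log2$ and $c_2^\sigma=c_4^\sigma=0$. Hence
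$$\overline S(p,\sigma)=\frac1{\min(X_{\sigma_1},Y_{\sigma_1})}+\frac1{\min(X_{\sigma_3},Y_{\sigma_3})},$$
and $\underline S(p,\sigma)$ is the same expression with maxima. The values are as follows.

| $\sigma$ | I: $\overline S$ | I: $\underline S$ | II: $\overline S$ | II: $\underline S$ |
|---|---|---|---|---|
| $(1,2,3,4)$ | $7/10$ | $3/8$ | $5/24$ | $31/220$ |
| $(1,2,4,3)$ | $2/3$ | $5/12$ | $21/104$ | $24/143$ |
| $(2,1,3,4)$ | $8/15$ | $11/24$ | $11/60$ | $3/20$ |
| $(2,1,4,3)$ | $1/2$ | $1/2$ | $23/130$ | $23/130$ |

In both examples, single digits show that $(1,2,4,3)$ and $(2,1,3,4)$ lie in $\mathcal B$. The last row therefore affects none of the extrema. It remains to locate $\iota=(1,2,3,4)$.

We measure $a_n$ and $t$ in units of $\log2$, which does not change $\mathcal C$. A vector with total weight $u$ on the $X$-digits and $v$ on the $Y$-digits has $a_n=uX_n+vY_n$, and we record it as $(u,v)$. In (2), write $y_n=x_n+\dots+x_4$.

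**Example I: $\iota\in\mathcal C\setminus\mathcal B$.** The inequality $a_1<a_2$ means $u<v$, whereas $a_3<a_4$ means $u>2v$. So $\iota\notin\mathcal B$. On the other hand,
$$y_4=(\tfrac18,\tfrac1{24}),\quad y_3=(\tfrac18,\tfrac3{64}),\quad y_2=(\tfrac18,\tfrac5{24}),\quad y_1=(\tfrac18,\tfrac14)$$
have non-zero non-negative increments and satisfy $a_n(y_n)=1$. So $\iota\in\mathcal C$, and Theorem A gives
$$\dim_A\nu_p=\tfrac7{10}>\tfrac23=\max_{\mathcal B}\overline S,\qquad
\dim_L\nu_p=\tfrac38<\tfrac5{12}=\min_{\mathcal B}\underline S.$$

**Example II: $\iota\in\mathcal A\setminus\mathcal C$.** Let $\omega$ begin with $(X,0)(Y,0)$, and take $t=12$. Then $L_1=L_2=2$ and $L_3=L_4=1$. The ties are resolved by $a_1(\omega|2)=19<20=a_2(\omega|2)$ and $a_3(\omega|1)=12<13=a_4(\omega|1)$. Thus $\iota\in\mathcal A$.

Suppose that (2) held for $\iota$, with $y_4=(u,v)$ and $y_2=(u',v')$. From $a_3(y_4)<1=a_4(y_4)$ we get $u>7v$ and $u+v=1/13$, so $u>7/104$. From $a_1(y_2)<1=a_2(y_2)$ we get $u'<2v'$ and $u'+v'=1/10$, so $u'<7/105$. This contradicts $u'\ge u$. Hence $\iota\notin\mathcal C$, and Theorem A gives
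$$\dim_A\nu_p=\tfrac{21}{104}<\tfrac5{24}=\max_{\mathcal A}\overline S,\qquad
\dim_L\nu_p=\tfrac3{20}>\tfrac{31}{220}=\min_{\mathcal A}\underline S.$$
This proves Theorem B. ∎

## 7. Proof of Theorem C

For a cube $Q$ of level $t$, let $Z(Q,h)$ be the number of cubes of level $t+h$ contained in it. By (5) and Lemma 4.2(a),
$$W^{-1}Z(Q,h)\le N_{e^{-t-h}}(\pi Q)\le Z(Q,h).\tag{8}$$

Define $q^\sigma(i)=\prod_{n=1}^d\lambda_{i,\sigma_n}^{s_n^\sigma(i)}$. The number $s_n^\sigma(i)$ depends only on the $\sigma[n-1]$-class of $i$. Summing successively over classes shows that $q^\sigma$ is a positive probability vector and that
$$\frac{q^\sigma_{\sigma[n]}(i)}{q^\sigma_{\sigma[n-1]}(i)}=\lambda_{i,\sigma_n}^{s_n^\sigma(i)}.\tag{9}$$

### Step 1: $\dim_AF\ge\max_{\mathcal C}\overline T$ and $\dim_LF\le\min_{\mathcal C}\underline T$

Fix $\sigma\in\mathcal C$ and digits $i_1,\dots,i_d$, and put $T=\sum_ns_n^\sigma(i_n)$. Given $h>0$, apply Lemma 2.2 with $v_n=z\,i_n^m$, where $m=\lceil h/a_-\rceil$. Let $Q=Q(\omega,t)$.

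For any $\eta\in Q$, the numbers $\ell_n'=L_{\sigma_n}(\eta,t+h)$ satisfy $\ell_n\le\ell_n'\le\ell_n+m$. Also $\ell_n+m<\ell_{n-1}$ for $n\ge2$. Thus (3) applies to $\eta$ at both levels, and (9) gives
$$\log\frac{\mu_{q^\sigma}(Q)}{\mu_{q^\sigma}(Q(\eta,t+h))}=\sum_n\sum_{\ell_n<k\le\ell'_n}s_n^\sigma(\eta_k)\,a_{\sigma_n}(\eta_k).$$

In the $n$th inner sum we have $\eta_k\sim_{\sigma[n-1]}\omega_k$. So $s_n^\sigma(\eta_k)=s_n^\sigma(i_n)$, with at most $|z|$ exceptions. The numbers $a_{\sigma_n}(\eta_k)$ in that sum add up to $h+O(1)$. The right side is therefore $hT+O(1)$, uniformly in $\eta$ and $h$.

It follows that $Z(Q,h)$ is comparable to $e^{hT}$. By Lemma 4.2(b) and (5),
$$F\cap B(\pi\omega,\delta e^{-t})\subseteq\pi Q\subseteq F\cap B(\pi\omega,e^{-t}).$$
Using (8) and letting $h\to\infty$ gives $\dim_LF\le T\le\dim_AF$.

### Step 2: $\dim_LF\ge\min_{\mathcal C}\underline T$

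Let $Q=Q(\omega,t)$ be any cube, and choose $\sigma\in\mathcal C$ by Lemma 2.1. Put $\ell_n=L_{\sigma_n}(\omega,t)$ and $s_n=\min_is_n^\sigma(i)$.

**Claim.** For each $\eta\in Q$ and each $n$, there are at least $e^{(h-a_+)s_n}$ sequences $\eta'\in Q$ that have distinct $\sigma_n$-addresses at level $t+h$ and satisfy $\eta'_k\sim_{\sigma[n-1]}\eta_k$ for all $k$.

To see this, choose $\eta'$ at random. Keep $\eta'_k=\eta_k$ for $k\le\ell_n$. Independently for each $k>\ell_n$, choose a $\sigma[n]$-class $J$ inside the $\sigma[n-1]$-class of $\eta_k$, with probability $\lambda_{J,\sigma_n}^{s_n^\sigma(\eta_k)}$. Let $\eta_k'$ be a fixed representative of $J$. Beyond position $\ell_n$, the cube $Q$ prescribes only coordinates in $\sigma[n-1]$. So $\eta'\in Q$.

Within a given $\sigma[n-1]$-class, $J$ is determined by its map in coordinate $\sigma_n$. A possible $\sigma_n$-address at level $t+h$, of length $\ell'$, therefore has probability at most
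$$\exp\Big(-s_n\sum_{\ell_n<k\le\ell'}a_{\sigma_n}(\eta'_k)\Big)\le e^{-(h-a_+)s_n}.$$
These probabilities sum to one, which proves the claim.

Apply the claim to $\omega$ with $n=1$, then to each resulting sequence with $n=2$, and so on. Steps after the $n$th do not alter $\sigma_n$-addresses. So the final sequences lie in distinct cubes of level $t+h$, and
$$Z(Q,h)\ge e^{(h-a_+)\underline T(\sigma)}.$$
Since $\pi Q\subseteq F\cap B(\pi\omega,e^{-t})$, the desired bound follows from (8).

### Step 3: $\dim_AF\le\max_{\mathcal C}\overline T$

For any positive $p$, Proposition 3.1 gives $Z(Q,h)\le C_0e^{h\overline S(p)}$. By Lemma 4.2(a) and (8),
$$\dim_AF\le\overline S(p),\tag{10}$$
whether or not $\nu_p$ is doubling. The examples of [FK] show that optimising over $p$ is not enough. We apply (10) instead to the iterate $\{f_w:w\in\mathcal I^N\}$.

The iterate has the same attractor, and its functionals $a_n$ are still distinct. It also has the same set $\mathcal C$. Indeed, the linear map $\mathbb R^{\mathcal I^N}\to\mathbb R^{\mathcal I}$ that counts digits preserves every $a_n$, and it maps the non-zero non-negative vectors onto the non-zero non-negative vectors.

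Let $D$ be relevant, and suppose $w_k\not\sim_Dw_k'$ for some $k$. Considering the first such $k$ shows that $f_{w,D}$ and $f_{w',D}$ send $F_D$ (under (SS)) or $U_D$ (under (OS)) to disjoint sets. Hence the iterate satisfies the same separation condition, and
$$w\sim_Dw'\iff w_k\sim_Dw'_k\text{ for all }k.\tag{11}$$

Since $\varepsilon_N\to0$, the next lemma and (10) complete the proof of Theorem C. The construction mixes all empirical distributions, a classical device from universal coding and the method of types [D, C].

**Lemma 7.1.** *There is a positive probability vector $P$ on $\mathcal I^N$ such that, for the iterated system,*
$$\overline S(P,\sigma)\le\overline T(\sigma)+\varepsilon_N\qquad\text{for all }\sigma\in\mathcal C.$$

*Proof.* Let $\mathcal E$ be the set of probability vectors on $\mathcal I$ with entries in $\frac1N\mathbb Z$, zeros allowed. Then $|\mathcal E|\le(N+1)^{|\mathcal I|}$. Define
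$$P(w)=\frac1{|\mathcal E|}\sum_{p\in\mathcal E}\prod_{k=1}^Np(w_k).$$
This is positive, because the empirical distribution of $w$ belongs to $\mathcal E$.

For $D$ relevant or empty, put
$$\Lambda_D(w)=\max_p\prod_{k=1}^Np_D(w_k),$$
where $p$ ranges over all probability vectors on $\mathcal I$. By Gibbs' inequality, the maximum is attained at the empirical distribution of $w$. By (11), $P_D(w)=|\mathcal E|^{-1}\sum_{p\in\mathcal E}\prod_kp_D(w_k)$. Thus
$$|\mathcal E|^{-1}\Lambda_D(w)\le P_D(w)\le\Lambda_D(w).\tag{12}$$

Fix $\sigma$ and $n$, and let $p$ attain $\Lambda_{\sigma[n-1]}(w)$. Define the probability vector
$$p'(i)=p_{\sigma[n-1]}(i)\,\frac{q^\sigma(i)}{q^\sigma_{\sigma[n-1]}(i)}.$$
By (9), $p'_{\sigma[n]}(i)=p_{\sigma[n-1]}(i)\lambda_{i,\sigma_n}^{s_n^\sigma(i)}$. Therefore
$$\Lambda_{\sigma[n]}(w)\ge\Lambda_{\sigma[n-1]}(w)\exp\big(-a_{\sigma_n}(w)\max_is_n^\sigma(i)\big).$$
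Together with (12), this gives
$$\log\frac{P_{\sigma[n-1]}(w)}{P_{\sigma[n]}(w)}\le a_{\sigma_n}(w)\max_is_n^\sigma(i)+\log|\mathcal E|.$$
Divide by $a_{\sigma_n}(w)\ge Na_-$, maximise over $w$, and sum over $n$. ∎

## 8. Invariant measures

**Proof of Theorem D.** Take $P$ from Lemma 7.1. Let $\mu_P$ be the measure on $\Sigma$ whose consecutive $N$-blocks are independent with law $P$, and let $\nu_P=\pi_*\mu_P$. Theorem A for the iterate, together with Theorem C, gives
$$\dim_A\nu_P\le\dim_AF+\varepsilon_N.$$

Let $\theta$ be the shift, and put
$$\mu=\frac1N\sum_{j=0}^{N-1}\theta^j_*\mu_P.$$
This measure is invariant and fully supported. A $\theta$-invariant set $E$ has $\mu(E)=\mu_P(E)\in\{0,1\}$, since $\mu_P$ is ergodic for $\theta^N$. So $\mu$ is ergodic.

By independence of the blocks,
$$\pi_*\theta^j_*\mu_P=\sum_{u\in\mathcal I^{N-j}}b_u\,(f_u)_*\nu_P$$
with all $b_u>0$. The maps $f_u$ are bi-Lipschitz, and by (SS) the compact sets $f_u(F)$ are disjoint. So this measure has support $F$ and the same Assouad dimension as $\nu_P$.

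For $s>\dim_A\nu_P$, each of these $N$ measures therefore satisfies an inequality $\nu(B(x,R))\le C(R/r)^s\nu(B(x,r))$ for all $x\in F$. Adding the inequalities gives $\dim_A\pi_*\mu\le\dim_A\nu_P$. The lower bound $\dim_AF$ holds for every measure with support $F$. ∎

**Proposition 8.1.** *The maps $f_1(x,y)=(\frac x2,\frac y4)$ and $f_2(x,y)=(\frac{x+3}4,\frac{y+1}2)$ satisfy the very strong SPPC, and every fully supported ergodic measure $\mu$ on $\Sigma$ satisfies*
$$\dim_L\pi_*\mu\le\tfrac23<\log_2\tfrac{1+\sqrt5}2=\dim_LF.$$

*Proof.* In each coordinate the two image intervals are disjoint. By Theorem C, $\dim_LF$ solves $2^{-s}+4^{-s}=1$, which gives the stated value.

Let $\alpha_w$ and $\beta_w$ be the width and height of $f_w([0,1]^2)$, and put $\Delta_w=\max(\alpha_w,\beta_w)$. Note that $\alpha_w\beta_w=8^{-|w|}$. If $w$ is the longest common prefix of $\omega$ and $\eta$, then $|\pi\omega-\pi\eta|$ is comparable to $\Delta_w$. So for $0<\kappa<\dim_L\pi_*\mu$ there is $C$ such that all cylinders satisfy
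$$\mu[uv]\le C(\Delta_{uv}/\Delta_u)^\kappa\mu[u].\tag{13}$$
We show that $\kappa\le2/3$.

Suppose first that $\mu[1]=1/2$. By the ergodic theorem, for any $\varepsilon>0$ and all large $n$, the words $v$ of length $n$ with $\Delta_v\le2^{-(3/2-\varepsilon)n}$ carry at least half the mass. Taking $u$ empty in (13) gives $\frac12\le C2^n2^{-(3/2-\varepsilon)n\kappa}$. Hence $\kappa\le2/3$.

Otherwise, by symmetry, assume $\mu[1]>1/2$. Then $\alpha_{\omega|n}/\beta_{\omega|n}\to\infty$ almost surely. For fixed $u$ and $v$, the words $w$ of length $n$ with $\Delta_{wuv}/\Delta_{wu}\ne\alpha_v$ therefore have total mass $o(1)$. Invariance and (13) give
$$\mu[uv]=\sum_{|w|=n}\mu[wuv]\le C\alpha_v^\kappa\sum_{|w|=n}\mu[wu]+o(1).$$
Thus $\mu[uv]\le C\alpha_v^\kappa\mu[u]$ for all $u$ and $v$.

Now let $u$ consist of $n$ copies of the digit 2, and let $|v|=n$. Then $\Delta_u=\beta_u$ and $\Delta_{uv}=\beta_{uv}$, so (13) also gives $\mu[uv]\le C\beta_v^\kappa\mu[u]$. The geometric mean of the two bounds is
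$$\mu[uv]\le C8^{-n\kappa/2}\mu[u].$$
Summing over $v$ and using $\mu[u]>0$ gives $1\le C2^n8^{-n\kappa/2}$ for all $n$. Again $\kappa\le2/3$. ∎

## References

[A] R. Anttila, *Pointwise Assouad dimension for measures*, arXiv:2203.15301.

[C] I. Csiszár, *The method of types*, IEEE Trans. Inform. Theory 44 (1998), 2505–2523.

[D] L. D. Davisson, *Universal noiseless coding*, IEEE Trans. Inform. Theory 19 (1973), 783–795.

[DFSU] T. Das, L. Fishman, D. Simmons and M. Urbański, *Badly approximable points on self-affine sponges and the lower Assouad dimension*, Ergodic Theory Dynam. Systems 39 (2019), 638–657.

[F1] J. M. Fraser, *Assouad type dimensions and homogeneity of fractals*, Trans. Amer. Math. Soc. 366 (2014), 6687–6733.

[F2] J. M. Fraser, *Assouad Dimension and Fractal Geometry*, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2020.

[FH1] J. M. Fraser and D. C. Howroyd, *Assouad type dimensions for self-affine sponges*, Ann. Acad. Sci. Fenn. Math. 42 (2017), 149–174.

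[FH2] J. M. Fraser and D. C. Howroyd, *On the upper regularity dimensions of measures*, Indiana Univ. Math. J. 69 (2020), 685–712.

[FK] J. M. Fraser and I. Kolossváry, *The Assouad dimension of self-affine measures on sponges*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2022.64. Numbering refers to arXiv:2203.11247.

[H] D. C. Howroyd, *Assouad type dimensions for self-affine sponges with a weak coordinate ordering condition*, J. Fractal Geom. 6 (2019), 67–88.

[HT] K. E. Hare and S. Troscheit, *Lower Assouad dimension of measures and regularity*, arXiv:1812.05573.

[K] I. Kolossváry, *The $L^q$ spectrum of self-affine measures on sponges*, J. London Math. Soc. 108 (2023), 666–701.

[M] J. M. Mackay, *Assouad dimension of self-affine carpets*, arXiv:1003.0930.

[O] L. Olsen, *Self-affine multifractal Sierpiński sponges in $\mathbb R^d$*, Pacific J. Math. 183 (1998), 143–199.
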